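\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Time consistent control under expectation constraints:\\
existence, uniqueness and backward induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent controls a nondegenerate diffusion in $\R^d$ and imposes finitely many expectation constraints anew at every instant. We study her equilibria in the sense introduced by Christensen, Klein and Schultz for stopping a one-dimensional diffusion. We prove that a strong Markovian equilibrium exists as soon as, in every state, some mixed action is sustainable for all constraints. Drift, volatility and discount rates may all be controlled, and no convexity is needed. For uncontrolled volatility we characterize all equilibria and show that, on a finite horizon, every limit of backward induction is one of them. With one constraint, a Slater condition and a Lipschitz maximizer of the Hamiltonian, the equilibrium values are unique on every finite horizon. With two constraints they need not be.
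\end{abstract}

\begin{center}\footnotesize
\begin{tabular}{l@{ : }p{9.5cm}}
\itshape 2020 MSC & 93E20, 60J60, 91A15, 35R35, 60G40.\\
\itshape Keywords & Stochastic control, expectation constraint, time inconsistency, equilibrium, controlled volatility.
\end{tabular}
\end{center}

\section{Introduction}

Our subject is the problem of controlling a diffusion $X$ in $\R^d$ so as to maximize $J_0$ subject to $J_i\le T_i$ for $i=1,\dots,m$, where
\[
J_j(t,x)=\Ex_{t,x}\Big[\int_t^\infty e^{-\int_t^s r_j(u,X_u,a_u)\,du}f_j(s,X_s,a_s)\,ds\Big].
\]
The constraints may bound expected effort, expected losses or the expected time until a project is abandoned.

Such problems are time inconsistent even under exponential discounting. An optimal plan saves on the budget along some paths in order to exceed it along others. An agent who later finds herself on a path of the first kind, and regards the whole budget as hers, will abandon the plan.

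Christensen, Klein and Schultz \cite{CKS} proposed to model this as a game between the successive selves of the agent. Each self must satisfy the constraint, and none should gain from a local deviation that respects it. For stopping a one-dimensional diffusion under one constraint, they gave necessary conditions and a verification theorem, and solved examples by guessing.

Three questions decide whether this concept supports a general theory. Do equilibria exist? Are they unique? Are they the limits of Strotz's backward induction \cite{Strotz}? We address all three for control problems.

\begin{itemize}
\item \emph{Existence} (Theorem \ref{exist}). An equilibrium exists in every dimension and for any number of constraints, with controlled drift, volatility and discount rates. It is strong: at every state, a short feasible deviation gains nothing at all, and not merely nothing to first order. For time-homogeneous data it can be chosen stationary.
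\item \emph{Uniqueness} (Theorem \ref{unique}). For uncontrolled volatility, one constraint and a finite horizon, the equilibrium values are unique under a Slater condition and the usual Lipschitz condition on the maximizer of the Hamiltonian. No smallness is required. The statement fails for two constraints (Example \ref{two}).
\item \emph{Backward induction} (Theorem \ref{back}). For uncontrolled volatility and a finite horizon, let each self commit for a period $\delta$ and respect only her own constraints. As $\delta\to0$ the values are relatively compact, and all their limits are equilibrium values.
\end{itemize}

The difficulty is that the set of permitted actions jumps on the sets $\{J_i=T_i\}$, which depend on the unknown control. With controlled volatility there is also no uniform estimate for second derivatives to pass to the limit with. Our existence proof does without one. It rests on the fact that the slack $T_i-J_i$ vanishes faster than quadratically at almost all of its zeros, so that the constraints on deviations become pointwise. Uniqueness comes from an $L^1$ estimate, in which the jump of the permitted actions has a favourable sign.

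Stopping at a bounded controlled rate is a special case (Example \ref{stop}). Instantaneous stopping, which \cite{CKS} also allows, and degenerate diffusions are not covered.

\subsection{Structure of the paper}
Section \ref{model} defines strategies and equilibria. Section \ref{char} describes the feasible deviations and proves a verification theorem. Section \ref{find} contains the three main theorems, and Section \ref{examples} the examples. The appendix states the estimates we quote and proves three auxiliary lemmas.

\subsection{Literature}
Expectation constraints have mostly been studied under precommitment. See \cite{Kennedy,AKK} for stopping, \cite{BN,PTZ,BY} for control, and \cite{CYZ} for constraints at all intermediate times. Haviv \cite{Haviv} pointed out the failure of Bellman's principle in constrained Markov decision processes.

The closest works to ours are \cite{CKS} and the solution of a constrained dividend problem in \cite{CL}. Both are one-dimensional. We know of no earlier general existence or uniqueness theorem for equilibria of diffusion control problems with expectation constraints.

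A larger literature treats inconsistency that comes from the objective; see \cite{Yong,BKM,HP} and, for recent existence and convergence results, \cite{WYZZ,Desmettre}. Strong equilibria go back to \cite{HZ,HJ}, and games on a time partition were used by Yong \cite{Yong}.

Several of our tools are borrowed. The softened constraints in the existence proof resemble control barrier functions \cite{Ames}. Passing to a Markovian limit through resolvents follows Krylov \cite{Krylov73}. Quadratic growth via Harnack's inequality is standard for obstacle problems \cite{Caffarelli}, as is the use of Kato's inequality for $L^1$ estimates \cite{BS}. Example \ref{two} adapts the mechanism of non-uniqueness in oblique reflection problems \cite{BE}.

\section{Model and problem formulation}\label{model}

Let $E=\R\times\R^d$, with points $y=(t,x)$, and let $A$ be a compact metric space of actions. The data are real numbers $T_1,\dots,T_m$ and a bounded Borel map
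\[
\gamma=(\Sigma,\mu,r_0,\dots,r_m,f_0,\dots,f_m)\colon E\times A\to\R^N
\]
that is continuous in the action. The diffusion matrix $\Sigma$ is symmetric and jointly continuous. We assume $\Sigma\ge\nu\,\mathrm{Id}$ and $r_j\ge r$ for constants $\nu,r>0$. Throughout, $i$ ranges over $1,\dots,m$ and $j$ over $0,\dots,m$.

For $c\in\R^N$ we denote the corresponding components by $\Sigma(c)$, $\mu(c)$, $r_j(c)$, $f_j(c)$, and we put
\[
q_i(c)=f_i(c)-r_i(c)T_i,\qquad
\A^c=\partial_t+\tfrac12\tr(\Sigma(c)\nabla^2)+\mu(c)\cdot\nabla .
\]
Let $\Gamma(y)$ be the convex hull of $\gamma(y,A)$. This compact set consists of the coefficients produced by mixed actions. Let $\overline\Gamma$ be the closed convex hull of all values of $\gamma$.

A \emph{field} is a Borel map $\alpha\colon E\to\overline\Gamma$. We write $f_j^\alpha(y)=f_j(\alpha(y))$, and similarly for the other components. A \emph{control} is a field with $\alpha(y)\in\Gamma(y)$ for all $y$. By measurable selection, controls are exactly the coefficients of state dependent mixed actions. A control is \emph{pure} if $\alpha(y)\in\gamma(y,A)$ for all $y$.

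Our standing assumption is the following.
\begin{itemize}
\item[(S)] There is a control $\alpha^0$ with $q_i^{\alpha^0}\le0$ for all $i$.
\end{itemize}
In \cite{CKS} the role of $\alpha^0$ is played by stopping at rate $1/T$. Example \ref{mix} shows that (S) cannot be replaced by mere feasibility.

Let $Y$ be the canonical process on $C([0,\infty);E)$. A \emph{solution} for a field $\alpha$ from $y=(t,x)$ is a law under which $Y_s=(t+s,X_s)$, $X_0=x$, and $X-\int_0^\cdot\mu^\alpha(Y_u)\,du$ is a martingale with quadratic variation $\int_0^\cdot\Sigma^\alpha(Y_u)\,du$.

We call $\alpha$ \emph{well posed} if there is exactly one solution from each $y$. This holds if $\Sigma^\alpha$ is continuous, and always if $d=1$ \cite[Chapter 7]{SV}. It can fail for $d\ge3$ \cite{Nad}. For this reason a strategy includes a choice of solutions.

\begin{definition}[Markovian strategy]
A \emph{Markovian strategy} is a control $\alpha$ together with a measurable strong Markov family $(\PR_y)_{y\in E}$ of solutions for $\alpha$. Its values are
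\[
J_j(y)=\Ex_y\int_0^\infty D^j_sf_j^\alpha(Y_s)\,ds,\qquad
D^j_s=\exp\Big(-\int_0^sr_j^\alpha(Y_u)\,du\Big).
\]
It is \emph{feasible} if $J_i\le T_i$ on $E$ for all $i$.
\end{definition}

A well posed control $\beta$ determines a Markovian strategy, whose expectations we denote by $\Ex^\beta_y$. Discount factors $D^j$ are always formed with the field that drives the process. Put
\[
\tau_h=h^2\wedge\inf\{s:|X_s-X_0|\ge h\},\qquad
Q_h(y)=[t,t+h^2]\times\{x':|x'-x|\le h\}.
\]

\begin{definition}[local perturbation]
Fix a Markovian strategy and a well posed control $\beta$. Following $\beta$ until $\tau_h$, and the strategy afterwards, gives the values
\[
J_j^{\beta,h}(y)=\Ex_y^\beta\Big[\int_0^{\tau_h}D^j_sf_j^\beta(Y_s)\,ds+D^j_{\tau_h}J_j(Y_{\tau_h})\Big].
\]
We call $\beta$ \emph{locally feasible} at $y$ if there are $h_0>0$ and an open set $U\ni y$ such that $J_i^{\beta,h}\le T_i$ on $U$ for all $i$ and all $h<h_0$.
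\end{definition}

\begin{definition}[equilibrium]\label{defeq}
A feasible Markovian strategy is an \emph{equilibrium} if, for every $y\in E$ and every well posed $\beta$ that is locally feasible at $y$,
\[
\liminf_{h\searrow0}\frac{J_0(y)-J_0^{\beta,h}(y)}{\Ex_y^\beta[\tau_h]}\ge0 .
\]
It is a \emph{strong equilibrium} if, for all such $y$ and $\beta$, we have $J_0^{\beta,h}(y)\le J_0(y)$ for all sufficiently small $h$.
\end{definition}

The first notion transcribes \cite[Definition 2.6]{CKS} to control problems.

Some results use the following additional assumptions.
\begin{itemize}
\item[(V)] $\Sigma$ does not depend on the action and is Lipschitz on $E$.
\item[(T)] There is a horizon $t^*$ such that $f_j=0$ for all $j$ when $t\ge t^*$.
\end{itemize}
Under (V) every control is well posed, so we identify controls and strategies.

\section{Equilibrium Markovian strategies}\label{char}

For a feasible strategy we define the slack, the binding sets and the active constraints by
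\[
z_i=T_i-J_i,\qquad B_i=\{z_i=0\},\qquad I(y)=\{i:y\in B_i\}.
\]
For $I\subset\{1,\dots,m\}$ let
\[
K_I(y)=\{c\in\Gamma(y):q_i(c)\le0\text{ for all }i\in I\}.
\]
This set contains $\alpha^0(y)$.

\subsection{Properties of feasible deviations}

We say that a function $z\ge0$ has the \emph{Harnack property} if, for some constant $C$,
\begin{equation}\label{harnack}
z(t+h^2,x')\le C\big(z(t,x)+h^2\big)\qquad\text{for all }(t,x)\in E,\ |x'-x|\le h\le1 .
\end{equation}

\begin{proposition}\label{feas}
Consider a feasible strategy with continuous $J_1,\dots,J_m$, and let $\beta$ be a well posed control.
\begin{enumerate}[(i)]
\item If $q_i^\beta\le0$ near $y$ for all $i\in I(y)$, then $\beta$ is locally feasible at $y$.
\item Suppose that all $z_i$ have the Harnack property, and that $\beta$ is locally feasible at a point, with neighbourhood $U$. Then $\beta(y)\in K_{I(y)}(y)$ for almost every $y\in U$.
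\end{enumerate}
\end{proposition}

\begin{proof}
Since $\int_0^{\tau_h}D^i_sr_i^\beta(Y_s)\,ds+D^i_{\tau_h}=1$, we have
\begin{equation}\label{slack}
J_i^{\beta,h}(y)-T_i=\Ex^\beta_y\Big[\int_0^{\tau_h}D^i_sq_i^\beta(Y_s)\,ds-D^i_{\tau_h}z_i(Y_{\tau_h})\Big].
\end{equation}

(i) For $i\in I(y)$, both terms on the right are nonpositive near $y$ when $h$ is small. For $i\notin I(y)$, the slack is bounded away from zero near $y$, while the integral is $O(h^2)$.

(ii) Let $y\in B_i\cap U$ be a density point of $B_i$ with respect to parabolic balls. Almost every point of $B_i\cap U$ is of this kind. We claim that
\begin{equation}\label{flat}
\sup_{Q_h(y)}z_i=o(h^2).
\end{equation}
Fix $\eps\in(0,1)$. For $(t',x')\in Q_h(y)$, consider the points $(t'',x'')$ with
\[
\eps^2h^2\le t'-t''\le2\eps^2h^2,\qquad |x''-x'|\le\eps h .
\]
They fill a fixed fraction of the parabolic ball of radius $3h$ around $y$. For small $h$, uniformly in $(t',x')$, one of them therefore lies in $B_i$. Applying \eqref{harnack} at that point, with radius $\sqrt{t'-t''}$, gives $z_i(t',x')\le2C\eps^2h^2$. This proves \eqref{flat}.

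Now divide \eqref{slack} by $\Ex_y^\beta[\tau_h]$, which is of order $h^2$. By \eqref{flat} and Lemma \ref{leb}, the quotient tends to $q_i^\beta(y)$ for almost every $y\in B_i\cap U$. Local feasibility makes this limit nonpositive.
\end{proof}

\subsection{Verification theorem}

In this subsection we assume (V). Write $\A_0=\partial_t+\frac12\tr(\Sigma\nabla^2)$ and
\[
H_j(c,w,p)=\mu(c)\cdot p-r_j(c)w+f_j(c),\qquad H_j^\alpha[w]=H_j(\alpha,w,\nabla w).
\]
By fact (F4) of the appendix, the values of a control $\alpha$ solve
\begin{equation}\label{linear}
\A_0J_j+H_j^\alpha[J_j]=0\qquad\text{a.e.}
\end{equation}

\begin{theorem}\label{veri}
Assume (V). For a feasible control $\alpha$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\alpha$ is an equilibrium.
\item $\alpha$ is a strong equilibrium.
\item For almost every $y$, $\alpha(y)$ maximizes $H_0(\cdot,J_0(y),\nabla J_0(y))$ over $K_{I(y)}(y)$.
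\end{enumerate}
Moreover, every feasible control satisfies $q_i^\alpha=0$ almost everywhere on $B_i$.
\end{theorem}

\begin{proof}
The derivatives $\partial_tJ_i$, $\nabla J_i$ and $\nabla^2J_i$ vanish almost everywhere on the level set $B_i$. So \eqref{linear} gives the last assertion. In particular, $\alpha(y)\in K_{I(y)}(y)$ almost everywhere.

For any control $\beta$, It\^o's formula and \eqref{linear} give
\begin{equation}\label{gain}
J_0^{\beta,h}(y)-J_0(y)=\Ex_y^\beta\int_0^{\tau_h}D^0_s\big(H_0^\beta[J_0]-H_0^\alpha[J_0]\big)(Y_s)\,ds .
\end{equation}

Assume (iii), and let $\beta$ be locally feasible at $y$ with neighbourhood $U$. The functions $z_i$ have the Harnack property by (F2). By Proposition \ref{feas}(ii), $H_0^\beta[J_0]\le H_0^\alpha[J_0]$ almost everywhere on $U$. The process spends no time in null sets, by (F1). Hence \eqref{gain} is nonpositive once $Q_h(y)\subset U$. This proves (ii), and (ii) implies (i).

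Assume (i). For each $I$ choose a control $\beta^I$ that maximizes $H_0(\cdot,J_0,\nabla J_0)$ over $K_I$ at every point. By Proposition \ref{feas}(i), it is locally feasible at every $y$ with $I(y)=I$. Then \eqref{gain} and Lemma \ref{leb} give $H_0^{\beta^I}[J_0]\le H_0^\alpha[J_0]$ at almost every such $y$. This is (iii).
\end{proof}

\begin{remark}
Suppose that the inequalities in (S) are strict. By Lagrange duality on $\Gamma(y)$, condition (iii) then says that there are multipliers $\lambda_i(y)\ge0$ with $\lambda_i(T_i-J_i)=0$ such that, almost everywhere,
\[
\A_0J_0+\max_{c\in\Gamma(y)}\Big\{H_0(c,J_0,\nabla J_0)-\sum_i\lambda_iq_i(c)\Big\}=0,
\]
with $\alpha$ attaining the maximum. Thus the price of a constraint depends on the current state alone. Under precommitment it depends on the initial state.
\end{remark}

\section{Finding equilibria}\label{find}

\subsection{Existence}

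We return to the general model, in which the volatility may be controlled.

\begin{theorem}\label{exist}
Under (S) there is a strong equilibrium whose values $J_0,\dots,J_m$ are H\"older continuous. If $\gamma$ does not depend on $t$, the equilibrium can be chosen independent of $t$.
\end{theorem}

\begin{proof}
\emph{Step 1: softened constraints.}
Let $\chi(y,\xi)=\max_{c\in\Gamma(y)}\xi\cdot c$, and let $\rho_n$ be standard mollifiers on $E$. Let $\Gamma_n(y)\subset\overline\Gamma$ be the compact convex set with support function $\xi\mapsto(\rho_n*\chi(\cdot,\xi))(y)$. It is Lipschitz in $y$ for the Hausdorff distance $d_H$. It contains $(\rho_n*\beta)(y)$ for every control $\beta$.

Fix $n$. For $u\colon E\to\R^m$ put
\[
K_n^u(y)=\Big\{c\in\Gamma_n(y):q_i(c)\le\frac1n+n\big(T_i-u_i(y)\big)^+\text{ for all }i\Big\}.
\]
The point $(\rho_n*\alpha^0)(y)$ satisfies all these inequalities with margin $1/n$. A point of $\Gamma_n(y)$ that violates them by at most $\eps$ is therefore moved into $K_n^u(y)$ by mixing in $(\rho_n*\alpha^0)(y)$ with weight $1\wedge n\eps$. It follows that
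\begin{equation}\label{haus}
d_H\big(K_n^u(y),K_n^{u'}(y')\big)\le C_n\big(|y-y'|+|u(y)-u'(y')|\big).
\end{equation}

Let $\Pi^u(y,p)$ be the Euclidean projection of $p\in\R^N$ onto $K_n^u(y)$. It is $1$-Lipschitz in $p$. For bounded $p$ it is $\frac12$-H\"older in the set with respect to $d_H$.

\emph{Step 2: a fixed point.}
By (F2) and (F3), the values of all H\"older continuous fields satisfy one common bound and one common H\"older estimate. Let $\mathcal K$ be the set of all $u\colon E\to\R^m$ whose components satisfy these two estimates. It is convex, and compact for locally uniform convergence.

For $u\in\mathcal K$ consider the Bellman equation
\begin{equation}\label{bell}
\max_{c\in K_n^u(y)}\Big\{\A^cv(y)-r_0(c)v(y)+f_0(c)-\frac{|c|^2}{2n}\Big\}=0 .
\end{equation}
The maximum may be taken over the fields $\Pi^u(\cdot,p)$ with $p\in\overline\Gamma$. By \eqref{haus} these are H\"older continuous, uniformly in $p$ and $u$. So (F3) gives a unique solution $v^u$, whose derivatives satisfy H\"older bounds independent of $u$.

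The expression in braces has the form $\partial_tv+p^u(y)\cdot c-|c|^2/(2n)$, where $p^u$ is affine in $(v^u,\nabla v^u,\nabla^2v^u)$. Hence the unique maximizer is
\[
\alpha^u(y)=\Pi^u(y,np^u(y)).
\]
This field is H\"older continuous, uniformly in $u$. Let $\Phi(u)\in\mathcal K$ be the vector of its values $(J_1,\dots,J_m)$.

The map $\Phi$ is continuous. Indeed, let $u_k\to u$ in $\mathcal K$. The functions $v^{u_k}$ are relatively compact in $C^{1,2}_{\rm loc}$, and by \eqref{haus} every limit solves \eqref{bell} for $u$. By uniqueness, $v^{u_k}\to v^u$ in $C^{1,2}_{\rm loc}$. Hence $\alpha^{u_k}\to\alpha^u$ locally uniformly. The same argument, applied to the linear equations for the values, gives $\Phi(u_k)\to\Phi(u)$.

The Schauder--Tychonoff theorem yields a fixed point $u^n$. We write $\alpha_n$, $v_n$, $K_n$ for the corresponding objects and $J^n_j$ for the values of $\alpha_n$. Thus $J_i^n=u_i^n$, and $|v_n-J_0^n|\le C/n$ by It\^o's formula.

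\emph{Step 3: the limit.}
On $\{J_i^n\ge T_i\}$ we have $q_i^{\alpha_n}\le1/n$. Start at a point of this set, and let $\zeta$ be the first time at which $J_i^n(Y)\le T_i$. Then
\[
J_i^n(y)-T_i=\Ex\int_0^\zeta D_s^i\,q_i^{\alpha_n}(Y_s)\,ds\le\frac1{nr}.
\]
So the functions $T_i+1/(nr)-J_i^n$ are nonnegative on $E$. By (F2) they have the Harnack property, with a constant independent of $n$.

By Lemma \ref{compact}, along a subsequence, $J_j^n$ converges locally uniformly to the value $J_j$ of a Markovian strategy. This strategy is feasible, its values are H\"older continuous, and its slacks $z_i$ have the Harnack property. Also $v_n\to J_0$ locally uniformly.

\emph{Step 4: deviations.}
Let $\beta$ be well posed and locally feasible at $y_0$, with neighbourhood $U$. By Proposition \ref{feas}(ii),
\begin{equation}\label{inK}
\beta(y)\in K_{I(y)}(y)\qquad\text{for a.e. }y\in U .
\end{equation}
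Let $\beta_n(y)$ be the projection of $\beta(y)$ onto $K_n(y)$ for $y\in U$, and let $\beta_n=\beta$ off $U$. We claim that $\beta_n\to\beta$ almost everywhere.

For $I\subset\{1,\dots,m\}$, let $\beta_I$ be the control that equals $\beta$ where $\beta\in K_I$, and $\alpha^0$ elsewhere. Then $(\rho_n*\beta_I)(y)$ lies in $\Gamma_n(y)$ and satisfies $q_i\le0$ for $i\in I$. Suppose that $I(y)=I$. For $i\notin I$ we have $n(T_i-J_i^n(y))\to\infty$. Hence $(\rho_n*\beta_I)(y)\in K_n(y)$ for large $n$. For almost every such $y\in U$, these points converge to $\beta_I(y)$, which equals $\beta(y)$ by \eqref{inK}. The claim follows.

Take any solutions $\PR_n$ for $\beta_n$ from $y_0$, and let $Q_h(y_0)\subset U$. Since $\beta_n\in K_n$ on $U$, equation \eqref{bell} and It\^o's formula give
\[
\Ex_n\Big[\int_0^{\tau_h}D_s^0f_0^{\beta_n}(Y_s)\,ds+D^0_{\tau_h}v_n(Y_{\tau_h})\Big]\le v_n(y_0)+\frac Cn .
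\]
The laws $\PR_n$ are tight. By Lemma \ref{stab}, every limit point is a solution for $\beta$, so it equals $\PR^\beta_{y_0}$. The same lemma lets us pass to the limit in the inequality. We obtain $J_0^{\beta,h}(y_0)\le J_0(y_0)$, so the strategy is a strong equilibrium.

If $\gamma$ does not depend on $t$, choose $\alpha^0$ independent of $t$ and restrict $\mathcal K$ to functions of $x$. By the uniqueness in (F3) and by Lemma \ref{compact}, every step preserves this property.
\end{proof}

\begin{remark}
If $\gamma(y,A)$ is convex for every $y$, the equilibrium is pure. In general mixing cannot be avoided (Example \ref{mix}).

Step 4 with $U=E$ and $h\to\infty$ also gives a global statement. From every state, the equilibrium is at least as good as any well posed control that satisfies $q_i\le0$ on $B_i$ for all $i$.
\end{remark}

\subsection{Uniqueness}

We use the following condition on the unconstrained Hamiltonian.
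\begin{itemize}
\item[(L)] For $t<t^*$, the function $H_0(\cdot,w,p)$ has a unique maximizer $c^*(y,w,p)$ in $\Gamma(y)$. It is Lipschitz in $(w,p)$ on bounded sets, uniformly in $y$.
\end{itemize}
For instance, (L) holds if $A$ is a compact convex subset of a Euclidean space, $\gamma$ is uniformly Lipschitz in the action, $\mu$ and $r_0$ are affine in it, and $f_0$ is uniformly strongly concave in it for $t<t^*$.

\begin{theorem}\label{unique}
Let $m=1$. Assume (V), (T), (L), and $q_1^{\alpha^0}\le-\eta$ for some $\eta>0$. Then all equilibria have the same values $J_0$ and $J_1$.

If $H_0(\cdot,w,p)$ also has a unique maximizer in $K_{\{1\}}(y)$ for $t<t^*$, then any two equilibria agree almost everywhere on $\{t<t^*\}$.
\end{theorem}

\begin{proof}
\emph{Step 1: the equations.}
Let $\alpha$ be an equilibrium, and put $v=J_0$ and $u=J_1-T_1\le0$. These functions and their gradients are bounded, by (F4).

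Let $H^*$ and $H^\circ$ be the maxima of $H_0(\cdot,v,\nabla v)$ over $\Gamma(y)$ and over $K_{\{1\}}(y)$. Let $\mu^*,r^*,q^*$ be the values of $\mu,r_1,q_1$ at $c^*(y,v,\nabla v)$. All five depend on $(v,\nabla v)$ in a Lipschitz way.

By Theorem \ref{veri}, $\alpha=c^*$ almost everywhere on $\{u<0\}$. On $\{u=0\}$, the control attains $H^\circ$ and the derivatives of $u$ vanish almost everywhere. So, almost everywhere on $\{t<t^*\}$,
\begin{align}
\A_0v+H^*&=\ell, &\ell&:=(H^*-H^\circ)\one_{\{u=0\}},\label{veq}\\
\A_0u+\mu^*\cdot\nabla u-r^*u+q^*&=\kappa, &\kappa&:=q^*\one_{\{u=0\}}.\label{ueq}
\end{align}

We claim that, almost everywhere,
\begin{equation}\label{loss}
\kappa\ge0,\qquad 0\le\ell\le C\kappa .
\end{equation}
At a point with $u=0$ and $q^*<0$, the point $c^*$ is also the unique maximizer over $K_{\{1\}}$. Then $q_1^\alpha=q^*<0$, which by Theorem \ref{veri} happens only on a null set. At a point with $q^*\ge0$, mixing $\alpha^0$ into $c^*$ with weight $q^*/(q^*+\eta)$ gives an element of $K_{\{1\}}$. This lowers $H_0$ by at most $Cq^*$, and \eqref{loss} follows.

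\emph{Step 2: two equilibria.}
Let $(\tilde v,\tilde u,\tilde\ell,\tilde\kappa)$ come from a second equilibrium. Put $V=v-\tilde v$ and $W=u-\tilde u$. Both vanish for $t\ge t^*$. Define
\[
e=|V|+|\nabla V|+|W|+|\nabla W|,\qquad
g=\kappa\one_{\{\tilde u<0\}}+\tilde\kappa\one_{\{u<0\}} .
\]
The function $g$ lives on the set where exactly one of the two constraints binds.

Where neither binds, $\ell,\tilde\ell,\kappa,\tilde\kappa$ vanish. Where both bind, $W=0$ and $|\ell-\tilde\ell|+|\kappa-\tilde\kappa|\le Ce$. Where exactly one binds, \eqref{loss} gives $|\ell-\tilde\ell|\le Cg$ and $\sgn(W)(\kappa-\tilde\kappa)=g$. Subtracting the equations \eqref{veq} and \eqref{ueq}, we obtain
\begin{equation}\label{diff}
|\A_0V|+|\A_0W|\le C(e+g),\qquad \sgn(W)\,\A_0W\ge g-Ce ,
\end{equation}
with $\sgn0=0$.

Fix $t_0<t^*$. Let $\|\cdot\|$ be the $L^1$ norm on $(t_0,t^*)\times\R^d$ with the weight
\[
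\omega(t,x)=\exp\big(\theta t-\sqrt{1+|x|^2}\big),\qquad\theta\ge1 .
\]
The constants below do not depend on $\theta$.

\emph{Step 3: the bound on $g$.}
Let $\varphi_\eps(w)=\sqrt{w^2+\eps^2}-\eps$. By convexity, $\varphi_\eps'(W)\A_0W\le\A_0\varphi_\eps(W)$. Multiply by $\omega$ and integrate over the strip.

The term with $\partial_t$ is nonpositive, because $\varphi_\eps(W)\ge0$ vanishes at $t^*$ and $\omega$ increases in $t$. In the second order term we integrate by parts once. Since $\Sigma$ is Lipschitz and $|\nabla\omega|\le\omega$, that term is at most $C\|\nabla W\|$. Letting $\eps\to0$ and using \eqref{diff}, we get
\begin{equation}\label{kato}
\|g\|\le C\|e\| .
\end{equation}

\emph{Step 4: the bound on $e$.}
With the transition density $p$ of $\A_0$,
\[
V(t,x)=-\int_t^{t^*}\!\!\int p(t,x;s,x')\,\A_0V(s,x')\,dx'\,ds,
\]
and likewise for $W$. The Gaussian bounds in (F4) imply
\[
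\int_{t_0}^s\!\int\omega(t,x)\,(p+|\nabla_xp|)(t,x;s,x')\,dx\,dt
\le C\omega(s,x')\int_0^\infty \frac{e^{-\theta b}}{\sqrt b}\,db
\le\frac{C}{\sqrt\theta}\,\omega(s,x').
\]
Together with \eqref{diff} and \eqref{kato}, this gives
\[
\|e\|\le C\theta^{-1/2}\big(\|e\|+\|g\|\big)\le C'\theta^{-1/2}\|e\| .
\]
The norm is finite because $e$ is bounded. For large $\theta$ we conclude that $e=0$ on the strip. As $t_0$ was arbitrary, the values agree. The statement about the controls now follows from Theorem \ref{veri}(iii).
\end{proof}

\subsection{Backward induction}

Assume (V) and (T), with any number of constraints. For $\delta>0$ consider the grid $t^*,t^*-\delta,t^*-2\delta,\dots$, and set $J_j^\delta(t^*,\cdot)=0$. For a grid time $t<t^*$ and a control $\beta$ put
\[
G_j(t,x,\beta)=\Ex^\beta_{(t,x)}\Big[\int_0^\delta D^j_sf_j^\beta(Y_s)\,ds+D^j_\delta J_j^\delta(t+\delta,X_\delta)\Big].
\]
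The self at $(t,x)$ chooses a control $\alpha^{t,x}$ that maximizes $G_0(t,x,\cdot)$ subject to $G_i(t,x,\cdot)\le T_i$ for all $i$. Then $J_j^\delta(t,x)=G_j(t,x,\alpha^{t,x})$.

She thus solves a precommitment problem for one period, and no constraint is imposed at neighbouring states. By (S) and induction, $\alpha^0$ is always allowed. The controls form a compact metrizable set in the weak$^*$ topology of $L^\infty$. By the interior estimates in (F4), $G_j$ is jointly continuous in $(x,\beta)$. So maximizers exist and can be chosen Borel in $x$ \cite{BP}. We fix any such choice.

\begin{theorem}\label{back}
Assume (V) and (T). Every sequence $\delta\to0$ has a subsequence along which the $J_j^\delta$ converge to the values $J_j$ of an equilibrium, uniformly over the grid points in compact sets.

Under the assumptions of Theorem \ref{unique}, the whole family converges.
\end{theorem}

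\begin{proof}
We work on a strip $[t_0,t^*]\times\R^d$, and then use a diagonal argument as $t_0\to-\infty$. Let $P_{t,s}$ be the transition operators of $\A_0$, and let $\lfloor t\rfloor$ be the last grid time not after $t$. Sums over $s$ run over grid times. We omit the index $j$ where it plays no role.

\emph{Step 1: bounds.}
For $t<t^*$ define
\[
w^\delta(t,\cdot)=P_{t,\lfloor t\rfloor+\delta}\,J^\delta(\lfloor t\rfloor+\delta,\cdot),\qquad
g^\delta(t,\cdot)=\delta^{-1}(J^\delta-w^\delta)(\lfloor t\rfloor,\cdot).
\]
The functions $J^\delta$ and $w^\delta$ are uniformly bounded, and
\begin{equation}\label{duh}
w^\delta(t,\cdot)=\delta\sum_{t<s<t^*}P_{t,s}\,g^\delta(s,\cdot).
\end{equation}
For a grid time $t$, It\^o's formula gives
\begin{equation}\label{one}
G_j(t,x,\beta)-w_j^\delta(t,x)=\Ex^\beta_{(t,x)}\int_0^\delta D^j_sH_j^\beta[w_j^\delta](Y_s)\,ds .
\end{equation}
Combine \eqref{duh} and \eqref{one} with the bound $|\nabla P_{t,s}\varphi|\le C(s-t)^{-1/2}\|\varphi\|_\infty$. For grid times $t$ this yields
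\[
\|g^\delta(t,\cdot)\|_\infty\le C+C\delta\sum_{t<s<t^*}(s-t)^{-1/2}\|g^\delta(s,\cdot)\|_\infty .
\]
Multiplying by $e^{\theta t}$ for a large $\theta$ and taking the maximum over $t$ shows that $g^\delta$ is bounded uniformly in $\delta$.

\emph{Step 2: the limit.}
Define the averaged coefficients
\[
\bar\alpha^\delta(t,x)=\frac1\delta\,\Ex^{\beta}_{(\lfloor t\rfloor,x)}\int_0^\delta\beta(Y_s)\,ds,\qquad\text{where }\beta=\alpha^{\lfloor t\rfloor,x}.
\]
Along a subsequence, $g^\delta\to g$ and $\bar\alpha^\delta\to\alpha$ weakly$^*$ in $L^\infty$. Lemma \ref{leb}, applied to $\chi(\cdot,\xi)$ for rational $\xi$, gives $\xi\cdot\alpha\le\chi(\cdot,\xi)$ almost everywhere. So $\alpha$ is a control after a change on a null set. We put $\alpha=\alpha^0$ for $t\ge t^*$.

Let $w(t,\cdot)=\int_t^{t^*}P_{t,s}g(s,\cdot)\,ds$. Both $w$ and $\nabla w$ are bounded and continuous.

In \eqref{duh}, the terms with $s-t\le\eps$ contribute at most $C(\eps+\delta)$ to $w^\delta$. To its gradient they contribute at most $C\sqrt\eps+C\delta(\lfloor t\rfloor+\delta-t)^{-1/2}$. The sum of the other terms converges locally uniformly together with its gradient, because the kernels $p$ and $\nabla_xp$ are continuous and have Gaussian bounds. Hence $w^\delta\to w$ locally uniformly, and
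\[
|\nabla w^\delta-\nabla w|\le o(1)+C\delta\,(\lfloor t\rfloor+\delta-t)^{-1/2},
\]
where the $o(1)$ is bounded and tends to zero locally uniformly.

The last term has average $O(\sqrt\delta)$ over a period. So \eqref{one} becomes
\begin{equation}\label{onelim}
\frac{G_j(t,x,\beta)-w_j^\delta(t,x)}\delta=\frac1\delta\,\Ex^\beta_{(t,x)}\int_0^\delta H_j^\beta[w_j](Y_s)\,ds+o(1),
\end{equation}
uniformly in $\beta$ and locally uniformly in $(t,x)$.

Take $\beta=\alpha^{t,x}$. The continuity of $w$ and $\nabla w$ gives $g_j^\delta=H_j^{\bar\alpha^\delta}[w_j]+o(1)$. Since $H_j$ is linear in $c$, we get $g_j=H_j^\alpha[w_j]$. Thus $w_j$ solves \eqref{linear} and is the value $J_j$ of $\alpha$. As $J^\delta-w^\delta=O(\delta)$, we have $J_j^\delta\to J_j$. In particular $\alpha$ is feasible.

\emph{Step 3: optimality.}
Let $\beta^I$ be as in the proof of Theorem \ref{veri}. Consider a compact subset of the open set $\{y:t<t^*,\ I(y)\subset I\}$. For small $\delta$, every self located there may choose $\beta^I$. For $i\in I$ this holds because $q_i^{\beta^I}\le0$ and $J_i^\delta\le T_i$. For $i\notin I$ it holds because $G_i\to J_i<T_i$ uniformly on the compact set, by \eqref{onelim}.

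Hence $G_0(t,x,\beta^I)\le J_0^\delta(t,x)$. By \eqref{onelim} and Lemma \ref{leb},
\[
H_0^{\beta^I}[J_0]\le g_0=H_0^\alpha[J_0]
\]
almost everywhere on that open set. For $t\ge t^*$ we have $J_0=0$, so all actions are optimal. Theorem \ref{veri} shows that $\alpha$ is an equilibrium.

If the equilibrium values are unique, all subsequences have the same limit.
\end{proof}

\section{Examples}\label{examples}

\begin{example}[stopping at a controlled rate]\label{stop}
Let $A=[\eps,M]$ with $0<\eps<1/T<M$. For a bounded Borel payoff $g$ and $\rho\ge0$ put
\[
r_0=\rho+a,\qquad f_0=a\,g(x),\qquad r_1=a,\qquad f_1=1,\qquad T_1=T .
\]
If $\tau$ denotes the time obtained by stopping at rate $a$, then $J_0=\Ex[e^{-\rho\tau}g(X_\tau)]$ and $J_1=\Ex[\tau]$. This is the problem of \cite{CKS} with rates restricted to $A$.

Here $q_1=1-aT$, so (S) holds. Under (V), Theorem \ref{veri} shows that the rate is $1/T$ almost everywhere on $\{J_1=T\}$, as in \cite[Proposition 4.1]{CKS}. Off this set it is $M$ where $J_0<g$, and $\eps$ where $J_0>g$. Theorem \ref{exist} still applies if the agent also steers the drift and the volatility of $X$, or faces further constraints for which (S) holds.
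\end{example}

\begin{example}[mixing and assumption (S)]\label{mix}
Let $X$ be a Brownian motion. Take $A=\{0,1\}$, $m=1$, $r_0=r_1=1$, $f_0=f_1=a$ and $T_1=\frac12$.

By Theorem \ref{veri}, an equilibrium plays $a=1$ almost everywhere off $B_1$, and has $q_1^\alpha=0$ almost everywhere on $B_1$. So $q_1^\alpha\ge0$ almost everywhere, and
\[
J_1-\tfrac12=\Ex\int_0^\infty e^{-s}q_1^\alpha(Y_s)\,ds\ge0 .
\]
Hence $B_1=E$, and each action has probability $\frac12$ almost everywhere. There is no pure equilibrium.

Now change $f_1$ to the constant $\frac34$ for $0\le t<1$. Then (S) fails on this strip. The control $a\equiv0$ is still feasible, because $\frac34(1-e^{-1})<\frac12$. In an equilibrium, the argument above still applies for $t>1$ and gives $J_1(1,\cdot)=\frac12$. Then $J_1(0,\cdot)>\frac12$, a contradiction. So there is no equilibrium.
\end{example}

\begin{example}[two constraints]\label{two}
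Let $X$ be a Brownian motion. Take $A=[-1,1]$, $r_j=1$, $T_1=T_2=1$ and $t^*=1$. Let $f_0=-(1-a)^2$ for $t<1$.

Divide $[-1,0)$ into the intervals $L_n=[-(2/3)^n,-(2/3)^{n+1})$, $n\ge0$. We specify the costs through $q_i=f_i-1$:
\[
(q_1,q_2)=\begin{cases}
e^t\,(a,\,a),&0\le t<1,\\
e^t\,(a,\,2a-2),&t\in L_n,\ n\text{ even},\\
e^t\,(2a-2,\,a),&t\in L_n,\ n\text{ odd},\\
(-1,-1),&\text{otherwise.}
\end{cases}
\]
Conditions (V), (T) and (L) hold, and the action $-1$ gives $q_i\le-e^{-1}$. For a control that depends only on time, put
\[
Z_i(t)=e^{-t}(J_i(t)-1)=\int_t^\infty e^{-s}q_i\,ds .
\]
Play $a=1$ for $t>1-e^{-1}$ and for $t<-1$, and play $a=0$ on $[0,1-e^{-1}]$. Then $Z_1=Z_2=0$ on $[0,1-e^{-1}]$.

On $[-1,0)$, play $a=0$ on the even intervals and $a=1$ on the odd ones. Then $Z_1=0$ on $[-1,0]$. Backwards in time, $Z_2$ falls at rate $2$ on the even intervals and rises at rate $1$ on the odd ones. Since $|L_n|<2|L_{n+1}|$, we have $Z_2<0$ on $[-1,0)$.

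So only the first constraint binds on $[-1,0)$. It requires $a\le0$ on the even intervals and nothing on the odd ones. By Theorem \ref{veri}, this control is an equilibrium.

Exchanging even and odd gives a second equilibrium, with $Z_2=0$ and $Z_1<0$ on $[-1,0)$. Thus Theorem \ref{unique} does not extend to $m=2$.
\end{example}

\appendix
\section{Appendix}

We use the following known facts. In (F1) and (F2), the constants depend on the field only through $d$ and $\overline\Gamma$.

\begin{itemize}
\item[(F1)] \cite[Chapter 2]{Krylov80}. Every field has a solution from every point. For any solution from $y$, any Borel $\varphi\ge0$, $h\le1$ and $\lambda>0$,
\[
\Ex\int_0^{\tau_h}\varphi(Y_s)\,ds\le Ch^2\Big(\frac1{|Q_h|}\int_{Q_h(y)}\varphi^{d+1}\Big)^{\frac1{d+1}},\qquad
\Ex\int_0^\infty e^{-\lambda s}\varphi(Y_s)\,ds\le C_\lambda\|\varphi\|_{L^{d+1}} .
\]
By Doob's inequality, $\PR(\tau_h<\theta h^2)\le C\theta$ for $\theta\le1$. Hence $h^2/C\le\Ex[\tau_h]\le h^2$. Solutions that start in a compact set form a tight family.

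\item[(F2)] \cite{KS}, \cite[Chapter VII]{Lieberman}. Let $w\in W^{1,2}_{d+1,\rm loc}(E)$ satisfy $|w|\le M$ and $|\A^\alpha w|\le M$ for a field $\alpha$. Then $w$ is uniformly H\"older continuous. If $w\ge0$, it satisfies \eqref{harnack}. The exponent and constants depend only on $d$, $\overline\Gamma$ and $M$.

\item[(F3)] \cite{Wang}, \cite[Chapter XIV]{Lieberman}. Let $(\alpha_k)$ be a family of fields and $(\varphi_k)$ a family of functions, all uniformly bounded and uniformly H\"older continuous. Let $\lambda_k\ge\lambda>0$ be further such functions. Then
\[
\sup_k\{\A^{\alpha_k}v-\lambda_kv+\varphi_k\}=0
\]
has a unique bounded classical solution on $E$. The functions $\partial_tv$, $\nabla v$, $\nabla^2v$ are bounded and H\"older continuous, with bounds depending only on the stated ones. (This follows from the Cauchy problem and the interior estimates by letting the terminal time tend to infinity.) For a single equation, $v$ is given by the Feynman--Kac formula.

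\item[(F4)] \cite[Chapter IV]{LSU}. Under (V), $\A_0$ has a transition density $p(t,x;s,x')$. Both $p$ and $\nabla_xp$ are continuous for $t<s$, and for $s-t\le L$,
\[
p+\sqrt{s-t}\,|\nabla_xp|\le C_L(s-t)^{-d/2}\exp\Big(-\frac{|x-x'|^2}{C_L(s-t)}\Big).
\]
Bounded solutions of $\A_0w+H_j^\alpha[w]=0$ satisfy interior $W^{1,2}_k$ estimates for all $k<\infty$, uniformly in $\alpha$. The value $J_j$ is the unique bounded solution on $E$. In particular, $\nabla J_j$ is bounded and H\"older continuous. It\^o's formula applies to such functions \cite[Chapter 2]{Krylov80}.
\end{itemize}

\begin{lemma}\label{leb}
Let $\varphi$ be bounded and Borel. For almost every $y=(t,x)$, uniformly over all fields and solutions,
\[
\frac1{h^2}\,\Ex_y\int_0^{\tau_h}|\varphi(Y_s)-\varphi(y)|\,ds\to0,\qquad
\sup_{t-\delta\le t'\le t}\frac1\delta\,\Ex_{(t',x)}\int_0^\delta|\varphi(Y_s)-\varphi(y)|\,ds\to0
\]
as $h\to0$ and $\delta\to0$.
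\end{lemma}

\begin{proof}
Let $y$ be a Lebesgue point of $\varphi$ with respect to parabolic balls. The first claim follows from (F1).

For the second, take $h=K\sqrt\delta$ with $K\ge1$. By (F1), the part of the integral before $\tau_h$ contributes $o(1)$ for fixed $K$. The rest contributes at most $2\|\varphi\|_\infty\PR(\tau_h<\delta)\le C/K^2$. Now let $K\to\infty$.
\end{proof}

\begin{lemma}\label{stab}
Let $\PR_n$ be solutions for fields $\alpha_n$ from $y_n\to y$, and suppose that $\PR_n\to\PR$ weakly. Let $\alpha$ be a field such that, for every $s$,
\begin{equation}\label{close}
\int_0^s(\alpha_n-\alpha)(Y_u)\,du\to0\quad\text{in $\PR_n$-probability.}
\end{equation}
This condition holds if $\alpha_n\to\alpha$ almost everywhere. Then the following are true.
\begin{enumerate}[(i)]
\item For bounded Borel $\varphi$, the law of $(Y,\int_0^\cdot\alpha_n(Y)\,du,\int_0^\cdot\varphi(Y)\,du)$ under $\PR_n$ converges to the law of $(Y,\int_0^\cdot\alpha(Y)\,du,\int_0^\cdot\varphi(Y)\,du)$ under $\PR$.
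\item $\PR$ is a solution for $\alpha$ from $y$.
\item Let uniformly bounded functions $w_n$ converge locally uniformly to a continuous $w$. Then, for $\tau=\tau_h$ and for $\tau=\infty$ (where $D^j_\infty=0$),
\[
\Ex_n\Big[\int_0^\tau D^j_sf_j^{\alpha_n}(Y_s)\,ds+D^j_\tau w_n(Y_\tau)\Big]\to\Ex\Big[\int_0^\tau D^j_sf_j^{\alpha}(Y_s)\,ds+D^j_\tau w(Y_\tau)\Big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Almost everywhere convergence implies \eqref{close} by (F1) and tightness.

(i) The second estimate in (F1) passes to $\PR$, first for continuous and then for Borel functions. We may therefore approximate $\alpha$ and $\varphi$ in $L^{d+1}_{\rm loc}$ by bounded continuous functions, with errors that are uniform in $n$. This proves (i) with $\alpha$ in place of $\alpha_n$. The integrals are uniformly Lipschitz in time, so \eqref{close} allows the replacement.

(ii) Put $M^n=X-X_0-\int_0^\cdot\mu^{\alpha_n}(Y)\,du$. Under $\PR_n$, both $M^n$ and $M^n(M^n)^\top-\int_0^\cdot\Sigma^{\alpha_n}(Y)\,du$ are martingales with uniformly bounded moments on compact time intervals. By (i), the martingale property passes to the limit.

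(iii) On uniformly Lipschitz paths, the discounted integral is a continuous function of $\tau$, $\int_0^\cdot r_j\,du$ and $\int_0^\cdot f_j\,du$. By nondegeneracy, $X$ leaves a closed ball immediately after reaching its boundary. So $\tau_h$ is continuous at $\PR$-almost every path, and (iii) follows from (i).
\end{proof}

\begin{lemma}\label{compact}
Let $\alpha_n$ be H\"older continuous fields with $\alpha_n(y)\in\Gamma_n(y)$, where $\Gamma_n$ is as in the proof of Theorem \ref{exist}. Along a subsequence, their values converge locally uniformly to the values of a Markovian strategy. If $\gamma$ and all $\alpha_n$ are independent of $t$, this strategy can be chosen so as well.
\end{lemma}

\begin{proof}
\emph{Step 1: the process.}
Let $\PR^n_y$ be the solutions for $\alpha_n$, and put
\[
R^n_\lambda\varphi(y)=\Ex^n_y\int_0^\infty e^{-\lambda s}\varphi(Y_s)\,ds .
\]
For fixed $\lambda$, the functions $R_\lambda^n\varphi$ with $|\varphi|\le1$ are equicontinuous. For H\"older continuous $\varphi$ this follows from (F2) and (F3), and it extends to Borel $\varphi$ by (F1).

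Choose a subsequence along which $w_n:=R_1^n\alpha_n$ converges locally uniformly to some $w$. We also require that $R^n_\lambda\varphi$ converge locally uniformly for rational $\lambda$ and for $\varphi$ in a countable dense subset of $C_c(E)$. By (F1) and tightness, $R_\lambda^n\varphi$ then converges locally uniformly to a limit $R_\lambda\varphi$ for every $\lambda>0$ and every bounded Borel $\varphi$. For the same reason, $R_\lambda^n\varphi_n\to R_\lambda\varphi$ whenever $\varphi_n\to\varphi$ boundedly and almost everywhere.

Let $y_n\to y$, and let $\PR$ be a limit point of $\PR^n_{y_n}$. For bounded continuous $\varphi_1,\dots,\varphi_k$, the Laplace transform of
\[
(s_1,\dots,s_k)\mapsto\Ex\big[\varphi_1(Y_{s_1})\,\varphi_2(Y_{s_1+s_2})\cdots\varphi_k(Y_{s_1+\dots+s_k})\big]
\]
equals $R_{\lambda_1}(\varphi_1R_{\lambda_2}(\varphi_2\cdots R_{\lambda_k}\varphi_k))(y)$. This determines $\PR$, which we call $\PR_y$.

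Hence $\PR^n_{y_n}\to\PR_y$ whenever $y_n\to y$. It follows that $y\mapsto\PR_y$ is continuous and that $\Ex^n_yF\to\Ex_yF$ locally uniformly for bounded continuous $F$. So the Markov property passes to the limit, and by continuity in $y$ it is strong. The resolvent of $(\PR_y)$ is $R_\lambda$. By (F1), each measure $R_\lambda(y,\cdot)$ is absolutely continuous.

\emph{Step 2: the field.}
By the resolvent equation,
\[
\lambda R^n_\lambda\alpha_n=\lambda\big(w_n-(\lambda-1)R_\lambda^nw_n\big).
\]
So these functions converge locally uniformly to some $g_\lambda$ with values in $\overline\Gamma$. Since resolvents commute, $R_1g_\lambda=\lambda R_\lambda w$. This tends to $w$ pointwise as $\lambda\to\infty$, because $w$ is continuous.

Let the field $\alpha$ be a weak$^*$ limit point of $g_\lambda$ in $L^\infty(E)$ as $\lambda\to\infty$. Absolute continuity gives $R_1\alpha=w$ at every point.

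Let $\psi_n$ be any component of $\alpha_n-\alpha$. Then $R_1^n\psi_n\to0$ boundedly and locally uniformly. Put $\Xi_n=\int_0^\infty e^{-u}\psi_n(Y_u)\,du$. By the Markov property and tightness,
\[
\Ex^n_{y_n}[\Xi_n^2]=2\,\Ex^n_{y_n}\int_0^\infty e^{-2u}\psi_n(Y_u)\,R_1^n\psi_n(Y_u)\,du\to0 .
\]
With $(\mathcal F_s)$ the canonical filtration, it follows that
\[
\int_0^se^{-u}\psi_n(Y_u)\,du=\Ex^n_{y_n}[\Xi_n\mid\mathcal F_s]-e^{-s}R_1^n\psi_n(Y_s)\to0
\]
in $L^2$ for every $s$. Integration by parts gives \eqref{close}.

By Lemma \ref{stab}, $\PR_y$ is a solution for $\alpha$, and $J_j^n(y_n)\to J_j(y)$ whenever $y_n\to y$. This is locally uniform convergence.

\emph{Step 3: the field is a control.}
Fix a rational vector $\xi$. We have $\xi\cdot\alpha_n\le\rho_n*\chi(\cdot,\xi)$, and the right side converges almost everywhere to $\chi(\cdot,\xi)$. By (F1) and Lemma \ref{stab}(i), for every $y$ and $\PR_y$-almost surely,
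\[
\int_0^s\big(\chi(Y_u,\xi)-\xi\cdot\alpha(Y_u)\big)\,du\ge0\qquad\text{for all }s.
\]
Lemma \ref{leb} gives $\xi\cdot\alpha\le\chi(\cdot,\xi)$ almost everywhere. Hence $\alpha(y)\in\Gamma(y)$ almost everywhere. Replacing $\alpha$ by $\alpha^0$ on the exceptional set changes neither the solutions nor the values, by (F1).

If $\gamma$ and the $\alpha_n$ do not depend on $t$, then neither do the $g_\lambda$. We may then choose $\alpha^0$ and $\alpha$ independent of $t$, and the law of $X$ under $\PR_{(t,x)}$ does not depend on $t$.
\end{proof}

\end{document}
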